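# Reflected Entropy in Double Holography without Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum entanglement wedge cross-section (QEWCS) was proposed by Ling et al. as a dual of reflected entropy with higher-order quantum corrections. In their doubly holographic examples, parity forces it onto the classical cross-section (EWCS), and the case without parity was left open. We study that case for branes of any dimension $d\ge3$. For a ball on the defect and its complement, attached to unequal wedges of the bath, we find the QEWCS and the reflected entropy exactly and prove that the solution is the unique global minimum. It differs from the EWCS whenever the wedges are unequal, which in $d=3$ changes the coefficient of the logarithm. For general shapes we derive a rigidity condition for the two cross-sections to agree. For connected surfaces in $d=3$, it requires a reflection exchanging the two parties. We also bound the displacement by the ratio of bath to defect central charges. Finally, we compute the leading displacement for a small interval in the black hole background.

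## I. Introduction

In holography, the entropy of a boundary region is measured by the area of the Ryu-Takayanagi (RT) surface [1]. Bulk matter can be included in two ways. One may add its entropy on the classical surface [2], or minimize the sum of area and matter entropy, which gives the quantum extremal surface (QES) [3]. Double holography makes the second option tractable. The gravitating spacetime becomes a brane, and the matter entropy becomes an area in one higher dimension [4,5].

The same choice arises for the reflected entropy of a mixed state on $A\cup B$. Dutta and Faulkner [6] evaluate the matter term on the classical entanglement wedge cross-section (EWCS) $e_{\rm cl}$ of [7],

$$S^R_{\rm cl}=\frac{{\rm Area}(e_{\rm cl})}{2G^{(d)}}+S^R_{\rm matter}(e_{\rm cl}).\tag{1}$$

Ling, Liu, Liu, Niu, Xian and Zhang [8] minimize the sum,

$$S^R=\min_e\left[\frac{{\rm Area}(e)}{2G^{(d)}}+S^R_{\rm matter}(e)\right],\tag{2}$$

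and call the minimizer the quantum entanglement wedge cross-section (QEWCS). We keep the normalization of [6], which is twice that of [8].

Ref. [8] evaluated (2) for two halves of a conformal defect. Parity then fixes the cross-section, so (1) and (2) agree. The authors expected a difference without parity and posed this as an open problem. Later work in $d=3$ treated mirror-symmetric finite regions [9] and the mutual information of two intervals [10], both numerically. Closely related island formulas have been evaluated analytically for $d=2$, where the cross-section is a point [11]. Corner and crease RT surfaces are known without a brane [12] and with one [13], as is the EWCS of two equal corners, which is again fixed by symmetry [14]. To our knowledge, no QEWCS has been found exactly for $d\ge3$ when symmetry does not fix its position.

In this paper we take the prescription (2) as given and obtain the following results.

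1. We solve a family of mixed states without parity in every $d\geq3$. The solution is (22)–(24), and it is the unique minimum among all cross-sections, with no symmetry assumed of the competitors.
2. For general shapes, the QEWCS can equal the EWCS only if the bulk cross-section is a lift of the EWCS along the extra dimension. This gives a converse to the parity observation of [8] in $d=3$. It also confirms their expectation for their own strips, apart from the zero-width trivial phase, where the two surfaces always agree.
3. The displacement is at most of the order of the ratio of bath to defect central charges, whatever the shape of the bath regions. This order is attained.
4. At finite temperature, we find the leading displacement for a small interval.

The last result is perturbative. The others hold at finite brane angle and coupling.

## II. The doubly-holographic setup

We use the model of [5,8], with unit AdS radius, $n=d-2\ge1$ and $G=G^{(d+1)}$. The bulk $N$ is bounded by a brane $Q$ with tension and a Dvali-Gabadadze-Porrati (DGP) term, and by a flat bath $M$. These meet at the defect $P$. A static slice of the ground state has the metric

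$$ds_N^2=d\rho^2+c^2g,\qquad c=\cosh\rho,\qquad g=\frac{d\zeta^2+dy^2+d\vec w^{\,2}}{\zeta^2},\qquad \rho\le\rho_0 .\tag{3}$$

The Poincaré coordinates are $z=\zeta\,{\rm sech}\rho$ and $x=-\zeta\tanh\rho$. The bath lies at $\rho=-\infty$, where $x=\zeta$. The brane lies at $\sinh\rho_0=\cot\theta$ with $0<\theta\le\pi/2$, and we write $c_0=\cosh\rho_0$.

A hypersurface $E$ has the cost

$$I[E]={\rm Area}(E)+\lambda\,{\rm Area}(E\cap Q),\qquad \lambda=G/G^{(d)}_{DGP}\ge0 .\tag{4}$$

Let $a,b\subset M\cup P$ be disjoint regions, with $A=a\cap P$ and $B=b\cap P$. The RT surface $X$ of $a\cup b$ minimizes $I$ and bounds the entanglement wedge $W$. A cross-section $E$ splits $W$ between $a$ and $b$, and we call $e=E\cap Q$ its trace. The EWCS $e_{\rm cl}$ is the surface of least area that splits $W\cap Q$ between $A$ and $B$. Equations (2) and (1) become

$$S^R=\frac1{2G}\min_E I[E],\qquad S^R_{\rm cl}=\frac1{2G}\min_{E:\,e=e_{\rm cl}}I[E].\tag{5}$$

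The QEWCS is the trace of the first minimizer.

From the brane perspective, (4) is an area term plus the entropy of the CFT on $Q\cup M$. From the boundary perspective, the combination

$$\mathcal N=(1+n\lambda)\,c_0^{\,n}\tag{6}$$

estimates the ratio of defect to bath central charges [5,8]. Gravity on the brane is semiclassical when $\mathcal N\gg1$.

## III. The reflected entropy in AdS space

### A. Background

We use a hyperbolic slicing, as in [15]. With $\zeta=r\,{\rm sech}\,s$ and $y=r\tanh s$,

$$ds_N^2=d\rho^2+c^2\left(ds^2+\cosh^2\!s\;dH_n^2\right),\qquad dH_n^2=\frac{dr^2+d\vec w^{\,2}}{r^2}.\tag{7}$$

The $(\rho,s)$ plane is a hemisphere, with polar angles

$$\cos\psi=\frac zr={\rm sech}\rho\;{\rm sech}\,s,\qquad \sin\psi\,e^{i\varphi}=\frac{x+iy}{r}=-\tanh\rho\;{\rm sech}\,s+i\tanh s .\tag{8}$$

The bath is the arc $\psi=\pi/2$, $|\varphi|<\pi/2$. We attach a wedge of it to each half of the defect,

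$$a:\ -\tfrac\pi2\le\varphi<-\tfrac\pi2+\alpha,\qquad b:\ \tfrac\pi2-\beta<\varphi\le\tfrac\pi2,\qquad \alpha,\beta>0,\quad\alpha+\beta<\pi .\tag{9}$$

The rest of the bath is traced out. It is a wedge with opening $\Omega=\pi-\alpha-\beta$ and bisector $\varphi_c=(\alpha-\beta)/2$. Parity is broken when $\alpha\ne\beta$.

A conformal map turns $A$ into a ball, $B$ into its complement, and the wedges into lenses. We regulate by restricting $H^n$ to a region of volume $V$. For an interval of length $\ell$ in $d=3$, $V=2\ln(\ell/\epsilon)$.

*Reduction to curves.* Define

$$h=\cosh^n s,\qquad u=\int_0^s\cosh^n\!s'\,ds' .$$

As a function of $u$, $h$ is strictly convex, since $h'=n\tanh s$. Also $|u|\le\cosh^{n-1}\!s\,|\sinh s|<h$. The area of a curve times $H^n$ is $V$ times the length of the curve in the metric

$$\hat g=c^{2n}h^2d\rho^2+c^{2n+2}du^2=\frac{d\psi^2+\sin^2\psi\,d\varphi^2}{\cos^{2n+2}\psi}.\tag{10}$$

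Now let $E$ be any hypersurface, and let $E_q$ be its slice over $q\in H^n$. The projection of $E$ to $H^n$ has Jacobian at most $(c\cosh s)^{-n}$. The coarea formula, applied to $E$ and to its trace, gives

$$I[E]\ \ge\ \int_{H^n}dq\,\Big[{\rm Length}_{\hat g}(E_q)+\lambda c_0^n\sum_{e_q}h\Big].\tag{11}$$

Equality holds exactly when $E$ is invariant along $H^n$. A minimizing curve therefore gives a global minimum among all hypersurfaces.

The metric $\hat g$ is complete, with curvature $-\cos^{2n}\psi\,(n+1+n\cos^2\psi)<0$. Hence two geodesics meet at most once, and each point is joined to a given geodesic by a unique perpendicular. We need two descriptions of these geodesics.

*Polar description.* Let $f=\sin\psi/\cos^{n+1}\psi$, and let $l$ be the $\hat g$-length. The angular momentum $J=f^2d\varphi/dl$ is conserved. Together with $k=f\cos^{-n-1}\!\psi\;d\psi/dl$, it obeys $J^2+k^2=f^2$. Differentiating this relation gives

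$$dl=\mu\,dk,\qquad \mu(f)=\frac{\cos\psi}{1+n\sin^2\psi}.$$

The length and azimuth measured from the turning point are thus

$$\Lambda(J,k)=\int_0^k\mu\big(\sqrt{J^2+t^2}\big)\,dt,\qquad \Phi(J,k)=\int_0^k\frac{J\,\mu\big(\sqrt{J^2+t^2}\big)}{J^2+t^2}\,dt .\tag{12}$$

For $d=3$ one has $\cos^2\psi=2/(1+\sqrt{1+4f^2})$, and these integrals are elliptic.

*Description as a graph.* Wherever $d\rho/dl=0$, the geodesic equation gives

$$\frac{d^2\rho}{dl^2}=(n+1)\frac{c^2\tanh\rho}{h^2}\Big(\frac{du}{dl}\Big)^2 .$$

So critical points of $\rho$ are strict maxima in $\rho<0$ and strict minima in $\rho>0$, while the line $\rho=0$ is itself a geodesic. After such a maximum $\rho$ decreases forever, and before such a minimum it has always been decreasing. A geodesic that runs from $\rho<0$ to the brane therefore has $d\rho/dl>0$ throughout.

Let $\vartheta$ be its angle with $\partial_\rho$. The Lagrangian $c^n\sqrt{h^2+c^2(du/d\rho)^2}$ has momentum $p=c^{n+1}\sin\vartheta$, and

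$$\frac{ds}{d\rho}=\frac{\tan\vartheta}{c},\qquad\frac{dp}{d\rho}=n\,c^n\tanh s\,\cos\vartheta .\tag{13}$$

If the endpoint $s=\sigma$ on the brane is free, the DGP term imposes

$$p(\rho_0)+n\lambda c_0^n\tanh\sigma=0 .\tag{14}$$

Suppose that the geodesic arrives with $\sigma\ge0$ and $p(\rho_0)\le0$. By (13), both $s$ and $|p|$ are nondecreasing as we follow it backwards. At $\rho=0$ we have $|p|=|\sin\vartheta|<1$. For $0\le\rho\le\rho_0$ this implies $|\sin\vartheta|<1/c$, and so $\cos\vartheta>\tanh\rho$. Integrating (13) over this range gives

$$1>|p(\rho_0)|+(c_0^n-1)\tanh\sigma .\tag{15}$$

Combining this with (14) and the symmetry $s\to-s$, we find that every geodesic from $\rho<0$ with a free endpoint on the brane obeys

$$(\mathcal N-1)\tanh|\sigma|<1 .\tag{16}$$

For $\mathcal N>2$ we write this as $|\sigma|<\sigma_*\equiv{\rm artanh}\frac1{\mathcal N-1}$.

### B. RT surface

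By (11), the RT surface is fixed by curves anchored at the two edges of the traced-out wedge. The connected candidate is the crease geodesic $\gamma$ of [12]. It is symmetric about $\varphi_c$, and its angular momentum $J_0>0$ solves

$$\frac\Omega2=\Phi(J_0,\infty)=\int_0^\infty\frac{\mu\big(J_0\sqrt{1+t^2}\big)}{1+t^2}\,dt .\tag{17}$$

Since $\mu$ decreases strictly from $1$ to $0$, there is exactly one solution. The azimuth along $\gamma$ stays in $(-\pi/2,\pi/2)$, so $\gamma$ lies in $\rho<0$.

The other candidate is a pair of curves ending on the brane. We show that it loses whenever $\mathcal N\ge n+1$. On $\rho\ge0$, consider

$$\mathcal G=\chi(\rho)\,|u|,\qquad\chi=1-\frac{c^n-1}{n}.\tag{18}$$

Because $|u|<h$ and $|\chi|\le c^n$,

$$|\nabla\mathcal G|^2_{\hat g}=\frac{u^2}{h^2}\tanh^2\rho+\frac{\chi^2}{c^{2n+2}}\le1 .$$

The condition $\mathcal N\ge n+1$ is equivalent to $\chi(\rho_0)\le\lambda c_0^n$, which gives $\mathcal G\le\lambda c_0^nh$ on the brane.

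Let the two curves cross $\rho=0$ for the last time at $u_1$ and $u_2$. The rest of curve $i$, including its DGP term, then costs at least $\mathcal G(0,u_i)=|u_i|$. Replace these two pieces by the segment of $\rho=0$ between them, of length $|u_1-u_2|\le|u_1|+|u_2|$. The result is a connected curve that costs no more than the pair. It is not a geodesic, so $\gamma$ is strictly cheaper.

Thus *for $\mathcal N\ge d-1$, the RT surface is $\gamma\times H^n$ for all $\alpha$ and $\beta$*. This covers the whole semiclassical regime. The next subsection applies whenever this phase dominates.

### C. EWCS ending on the brane

The wedge contains the entire brane. Since $h\ge1$, with equality only at $s=0$, the EWCS is the surface $s=0$.

Each slice of a cross-section must contain a curve from $\gamma$ to a point of the trace. Let $D(\rho,u)$ be the $\hat g$-distance from $\gamma$. The perpendicular from $\gamma$ to a brane point has increasing $\rho$, so it stays in the wedge. By (11),

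$$S^R=\frac V{2G}\min_uF(u),\qquad S^R_{\rm cl}=\frac V{2G}F(0),\qquad F(u)=D(\rho_0,u)+\lambda c_0^nh(u).\tag{19}$$

*Uniqueness.* We show that $F$ is strictly convex in $u$. Near a perpendicular that reaches the brane, $D$ obeys the Hamilton-Jacobi equation

$$D_\rho=h\,\Theta(\rho,p),\qquad p=D_u,\qquad \Theta=c^n\sqrt{1-p^2/c^{2n+2}}>0 .$$

The perpendicular is a characteristic, with $du/d\rho=-h\Theta_p$. Differentiating twice in $u$ gives, along it,

$$\frac{dD_{uu}}{d\rho}=h''\Theta+2h'\Theta_p\,D_{uu}+h\,\Theta_{pp}\,D_{uu}^2 .\tag{20}$$

The covariant Hessian of $D$ vanishes on $\gamma$, because $\gamma$ is a geodesic and $|\nabla D|=1$. At the foot of the perpendicular we therefore have

$$D_{uu}=-\frac{\partial_\rho\hat g_{uu}}{2\hat g_{\rho\rho}}\,D_\rho=-(n+1)\frac{c^2\tanh\rho}{h^2}\,D_\rho>0,\tag{21}$$

since $\rho<0$ there. At a first zero of $D_{uu}$, (20) would give a strictly positive derivative, which is impossible. So $D_{uu}>0$ on the brane, and $F''>0$.

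Moreover, $F\to\infty$ as $|u|\to\infty$. Indeed, $\hat g$ dominates the hyperbolic metric $d\rho^2+c^2ds^2$, and the brane and $\gamma$ have different endpoints at infinity. Hence $F$ has exactly one critical point $u(\sigma)$, which is its minimum. By the equality case of (11), *the QEWCS is unique and is the surface $s=\sigma$*.

*Direction of the displacement.* The slope $F'(0)$ is the momentum of the perpendicular that ends at $(\rho_0,0)$. It vanishes exactly when this perpendicular is the axis $s=0$. The curve $\gamma$ is orthogonal to a meridian only at its turning point, so this happens exactly when $\varphi_c=0$.

On the connected set $\alpha>\beta$, $F'(0)$ is therefore continuous and nonzero. When $\alpha>\pi/2$, the curve $\gamma$ lies in $s>0$, so the perpendicular reaches the axis with $p<0$. Thus $F'(0)<0$ for all $\alpha>\beta$. By convexity, *$\sigma$ has the sign of $\alpha-\beta$*.

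*Exact solution.* Take $\alpha>\beta$. The polar radial direction makes the angle $\arg(\sinh\rho\cosh s+i\sinh s)$ with $\partial_\rho$, and $f=(c\cosh s)^n|\sinh\rho\cosh s+i\sinh s|$. The frames $(\rho,s)$ and $(\psi,\varphi)$ have opposite orientations. With (14), the data of the cross-section at the brane are

$$k+iJ=(c_0\cosh\sigma)^n\,(\sinh\rho_0\cosh\sigma+i\sinh\sigma)\,e^{-i\vartheta},\qquad \vartheta=-\arcsin\frac{n\lambda\tanh\sigma}{c_0}.\tag{22}$$

In particular $J>0$.

At a point where $\gamma$ has data $(k,J)=(k_0,J_0)$, its normal into the wedge has data $(-J_0,k_0)$. The foot of the cross-section therefore has $k_0=J$ and azimuth $\varphi_c+\Phi(J_0,J)$. From there the cross-section runs from parameter $-J_0$ to parameter $k$. It ends at the azimuth $\pi-\arg(\tanh\rho_0+i\sinh\sigma)$, by (8). Adding the angles gives

$$\boxed{\ \frac{\alpha-\beta}2=\pi-\arg(\tanh\rho_0+i\sinh\sigma)-\Phi(J_0,J)-\Phi(J,J_0)-\Phi(J,k)\ }\tag{23}$$

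and adding the lengths gives

$$\boxed{\ S^R(a:b)=\frac V{2G}\Big[\Lambda(J,J_0)+\Lambda(J,k)+\lambda c_0^n\cosh^n\sigma\Big].\ }\tag{24}$$

Here $J_0$ is fixed by (17), and $J$ and $k$ are the functions of $\sigma$ in (22). Any positive root of (23) reconstructs a perpendicular to $\gamma$ that obeys (14), so the root is unique.

As a check, let $\sigma\to0$. The right-hand side of (23) vanishes, and the bracket in (24) becomes $\int c^nd\rho+\lambda c_0^n$ along the axis. This is the parity-symmetric answer.

*Size of the correction.* Convexity gives $F(0)-F(u)\le|F'(0)\,u|$, and (15) gives $|F'(0)|<1$. For $\alpha\ne\beta$ and $\mathcal N>2$ we obtain

$$0<|\sigma|<\sigma_*,\qquad 0<S^R_{\rm cl}-S^R<\frac V{2G}\int_0^{\sigma_*}\cosh^n\!s\,ds .\tag{25}$$

The integral is $1/\mathcal N+O(\mathcal N^{-2})$. On the other hand,

$$F\ge\int_0^{\rho_0}c^nd\rho+\lambda c_0^n\ge\frac{\mathcal N-1}{n}.$$

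The relative error of (1) is thus $O(\mathcal N^{-2})$, uniformly in $\alpha$ and $\beta$.

These orders cannot be improved. The slope $p_0=F'(0)\neq0$ does not depend on $\lambda$, and $h=1+nu^2/2+O(u^4)$. At large $\lambda$, therefore,

$$\sigma=-\frac{p_0}{n\lambda c_0^n}+O(\lambda^{-2}),\qquad S^R_{\rm cl}-S^R=\frac V{2G}\left[\frac{p_0^2}{2n\lambda c_0^n}+O(\lambda^{-2})\right].\tag{26}$$

From the brane perspective, the party that holds more of the bath gains a layer of the brane of thickness $c_0|\sigma|$. From the boundary perspective, the correction multiplies $V$. In $d=3$, (1) and (2) thus predict different coefficients of $\ln(\ell/\epsilon)$.

### D. General bipartitions

We now allow arbitrary shapes in the background (3). As is customary, we assume in this subsection that minimizers exist, are embedded, and are smooth up to the brane and the RT surface, away from corners. We use the standard fact that a $C^1$ weak solution of the minimal surface equation in an analytic metric is real analytic [16].

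*Rigidity.* Let $E$ be stationary, let $\nu$ be its outward conormal along the trace, and let $\vec H$ be the mean curvature vector of the trace within $Q$. A deformation $\xi$ tangent to the brane changes the cost by

$$\delta I=\int_e\langle\nu-\lambda\vec H,\xi\rangle .$$

Suppose that an open piece $e_0$ of the trace is minimal in $Q$, as it is when the QEWCS equals the EWCS. Then $\vec H=0$, and so $\nu=\partial_\rho$ along $e_0$.

The lift $\{(\rho,q):q\in e_0\}$ is minimal in (3), because its mean curvature is that of $e_0$ in the metric $g$, divided by $c$. Continue $E$ past the brane by the part $\rho>\rho_0$ of this lift. The two pieces have the same tangent planes along $e_0$, so together they form a $C^1$ weak solution, which is analytic. The field $\partial_\rho$ is tangent to it on an open set, and hence on the whole connected component.

We conclude that *if an open piece of the QEWCS is minimal on the brane, the component of $E$ containing it is ruled by $\rho$-lines*.

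When this fails for the surface that computes $S^R_{\rm cl}$, that surface is not stationary. A compact deformation then lowers its cost, and $S^R<S^R_{\rm cl}$.

*Parity is necessary in $d=3$.* Here $e_0$ is a geodesic arc. The component $E_0$ containing it therefore lies in a totally geodesic plane $\Pi$ orthogonal to the brane. The reflection $\mathcal R$ in $\Pi$ preserves $N$, $Q$ and $P$.

Stationarity requires $E_0$ to meet $X$ at a right angle. Near such a meeting curve, one half of $X$ and its mirror image form a $C^1$ weak solution. This surface is analytic and shares an open set with $X$, so it coincides with $X$ there. This is the Schwarz reflection argument. By analytic continuation, $\mathcal R$ preserves every component of $X$ that $E_0$ meets along a curve.

If $X$ and $E$ are connected, $\mathcal R$ then preserves $W$ and exchanges the two sides of $E$. We have shown the following.

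*In $d=3$, let the RT surface be connected, and let the cross-section be connected and end on both the brane and the RT surface. Then the QEWCS can equal the EWCS only if a conformal reflection preserving the defect exchanges $a$ and $b$.*

*Strips of finite width.* Ref. [8] uses $a=A\times[0,x_b]$ and $b=B\times[0,x_b]$. Let $x_b>0$, let $A$ be bounded with smooth boundary, and let $B$ be its complement. The RT surface either meets the brane at some $\zeta_0>0$ (island phase) or is the plane $x=x_b$ (trivial phase, $\zeta_0=\infty$).

Suppose that the QEWCS equals the EWCS. The $\rho$-line through a point of the trace is the arc $x^2+z^2=\zeta^2$. For small $\zeta$ it reaches the bath without meeting $X$. By rigidity it lies in $E$, so it must end on the interface $\partial A\times[0,x_b]$.

Near the defect, the trace is therefore the vertical cylinder over $\partial A$. The mean curvature of this cylinder in $g$ is $\zeta$ times the Euclidean mean curvature of $\partial A$, which must then vanish. There are two cases.

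- For $n\ge2$ this is impossible, because Euclidean space has no closed minimal hypersurface.
- For $n=1$ the trace must consist of vertical geodesics. For an interval of length $\ell$, these have total $g$-length $2\ln(\zeta_0/\epsilon)$, while the semicircle has length $2\ln(\ell/\epsilon)$. They are not the EWCS when $\ell<\zeta_0$.

Hence *in both phases, the QEWCS differs from the EWCS for every bounded smooth $A$ when $d\ge4$, and for every interval with $\ell<\zeta_0$ when $d=3$*.

*Zero width in the trivial phase.* For $x_b=0$ the wedge is the slab $0\le\rho\le\rho_0$. Each slice of a cross-section at fixed $\rho$ separates $A$ from $B$, and $|\nabla\rho|\le1$ on $E$. The coarea formula gives

$$I[E]\ge\Big(\int_0^{\rho_0}c^n\,d\rho+\lambda c_0^n\Big)\,{\rm Area}_g(e_{\rm cl}),\tag{27}$$

and the lift of the EWCS attains this bound. Lifts of this kind are familiar from wedge holography [17]. In this case *the QEWCS equals the EWCS for every bipartition, with or without parity*.

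*A bound for all shapes.* Let $\mathcal N>2$ and $A\cup B=P$. Let $a$ and $b$ contain one-sided neighbourhoods of the interiors of $A$ and $B$, of any shape. We claim that *the QEWCS lies within $g$-distance $\sigma_*$ of the hyperbolic convex hull of $\partial A$*.

Take a closed ball in the interior of $A$, and a lens on it thin enough to lie inside $a$. By (11), the entanglement wedge $K$ of this lens is bounded by a geodesic times $H^n$. The geodesic runs from the bath to the brane and obeys (14). By (16), $K$ contains every brane point that lies deeper than $\sigma_*$ inside the hemisphere over the ball. By the equality case of (11), every compact modification of $K$ costs strictly more.

We now use the cut-and-paste argument of [18]. Both terms of $I$ are perimeters, so for any region $U$,

$$I[\partial(U\cup K)]+I[\partial(U\cap K)]\le I[\partial U]+I[\partial K].$$

First take $U=W$. If $K\not\subset W$, then $W\cap K$ is a compact modification of $K$, and $W\cup K$ would cost less than $W$. So $K\subset W$. Repeating the argument inside $W$, with $U$ the part assigned to $a$, gives $K\subset U$.

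The same holds for balls in $B$. Every point farther than $\sigma_*$ from the convex hull lies deeper than $\sigma_*$ inside the hemisphere over one of these balls, which proves the claim.

When $A$ is a ball and the wedge contains the brane, the convex hull is the EWCS itself. The bound is a quantitative counterpart of the numerical finding in [9] that the QES approaches a semicircle in the semiclassical limit.

## IV. The reflected entropy in the black hole background

### A. Background

For $d=3$, the black hole with a backreacting brane is known numerically [8]. A small interval probes it only near the defect. We assume that the metric there approaches (3) with relative corrections $O(\zeta^\Delta)$, where $\Delta>2$. This is the fall-off $\Delta=1+\sqrt{1+m^2}$ of the lightest graviton, whose mass $m$ is nonzero [19]. We work to leading order in the size of the interval.

### B. RT surface

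We set $x_b=0$ and consider the regime of [8] in which the wedge of the defect has finite depth. Its RT surface leaves the defect along $\rho=0$. The linearized minimal surface equation is $\zeta^2\rho''=2\rho$, and the solution anchored on $P$ is

$$\rho=\kappa\zeta^2+o(\zeta^2).\tag{28}$$

The constant $\kappa$ is fixed by the interior geometry. Since $\Delta>2$, this bending dominates the correction to the metric.

The calculation below also covers pure AdS at the critical coupling $\lambda_c$ of [8]. There the metric is exact and $\kappa=1/(3z_*^2)$, where $z_*$ is the turning point of the RT surface.

### C. EWCS ending on the brane

Let $A$ be an interval of length $2R$, and let $B$ be its complement. At zeroth order, (27) shows that the cross-section is the lift of the semicircle over $A$. In coordinates adapted to this semicircle,

$$g=ds^2+\cosh^2\!s\,d\tau^2,\qquad\zeta=\frac R{\cosh s\cosh\tau-\sinh s},$$

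with $s>0$ outside it.

We write the cross-section as $s(\rho,\tau)$, with trace $\sigma(\tau)=s(\rho_0,\tau)$. Its area element is $c\sqrt{\cosh^2\!s\,(1+c^2s_\rho^2)+s_\tau^2}$, and it ends on the surface (28). Expanding gives

$$I=2(\cot\theta+\lambda\csc\theta)\ln\frac{2R}\epsilon-\kappa R^2\!\int{\rm sech}^2\tau\,d\tau+I_2+\dots,$$

$$I_2=\frac12\int d\tau\!\int_0^{\rho_0}\!d\rho\,\big[c^3s_\rho^2+c\,(s^2+s_\tau^2)\big]+\frac{\lambda c_0}2\int d\tau\,(\sigma^2+\sigma_\tau^2)-\int d\tau\,j\,s(0,\tau).\tag{29}$$

The source is the tilt of the RT surface, $j=\kappa\,\partial_s\zeta^2|_{s=0}=2\kappa R^2\,{\rm sech}^3\tau$. Since $I_2=O(R^4)$ on shell,

$$S^R(A:B)=\frac1G\Big[(\cot\theta+\lambda\csc\theta)\ln\frac{2R}\epsilon-\kappa R^2+o(R^2)\Big].\tag{30}$$

To find the displacement, we Fourier transform in $\tau$. The source becomes

$$\hat j=\pi\kappa R^2(1+\omega^2)\,{\rm sech}\frac{\pi\omega}2,$$

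and (29) gives

$$(c^3\hat s_\rho)_\rho=c\,(1+\omega^2)\,\hat s,\qquad \hat s_\rho|_{\rho=0}=-\hat j,\qquad c_0^3\,\hat s_\rho|_{\rho_0}=-\lambda c_0(1+\omega^2)\,\hat\sigma .$$

Set $\tan\eta=\sinh\rho$, so that the brane is at $\eta_0=\pi/2-\theta$. The solution with $v(0)=1$ and $v_\rho(0)=0$ is elementary:

$$v=\cos\eta\cosh\omega\eta+\sin\eta\,\frac{\sinh\omega\eta}\omega,\qquad c^3v_\rho=c\,(1+\omega^2)\frac{\sinh\omega\eta}\omega .$$

The Wronskian $c^3(v\hat s_\rho-v_\rho\hat s)$ is constant. Equating its values at $0$ and $\rho_0$ gives $\hat\sigma=\hat j/[(1+\omega^2)\mathcal D]$, that is,

$$\sigma(\tau)=\frac{\kappa R^2}2\int_{-\infty}^\infty d\omega\,\frac{\cos\omega\tau\;{\rm sech}(\pi\omega/2)}{\mathcal D(\omega)},\qquad \mathcal D=(\csc\theta+\lambda\cot\theta)\frac{\sinh\omega\eta_0}\omega+\lambda\cosh\omega\eta_0 .\tag{31}$$

We exclude the degenerate case $\eta_0=\lambda=0$, so $\mathcal D>0$. As a check, at $\theta=\pi/2$ this gives $\sigma=\kappa R^2\,{\rm sech}\,\tau/\lambda$, which solves $\lambda(\sigma-\sigma_{\tau\tau})=j$.

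The EWCS departs from the semicircle only at order $R^\Delta$. So (31) is the leading displacement of the QEWCS from the EWCS. It is nonzero whenever $\kappa\ne0$, and $\sigma(0)$ has the sign of $\kappa$.

Forcing the trace back onto the EWCS costs $\frac12\int\frac{d\omega}{2\pi}\,\mathcal K|\hat\sigma|^2$. Evaluating the quadratic part of (29) on $v$ gives the stiffness $\mathcal K=(1+\omega^2)\mathcal D/v(\eta_0)$. To leading order, therefore,

$$S^R_{\rm cl}-S^R=\frac{\pi\kappa^2R^4}{8G}\int_{-\infty}^\infty d\omega\,\frac{(1+\omega^2)\,{\rm sech}^2(\pi\omega/2)}{\mathcal D(\omega)\,v(\eta_0)} .\tag{32}$$

The state enters (30)–(32) only through the single number $\kappa$.

## V. Conclusion and outlook

We have determined when, and by how much, the QEWCS differs from the EWCS in double holography. For unequal wedges of the bath, the reflected entropy is given exactly by (22)–(24) in every $d\ge3$, and convexity shows that the solution is the unique global minimum. For general shapes, agreement with the EWCS forces the bulk cross-section to be a lift, which for connected surfaces in $d=3$ requires parity. The expectation of [8] holds for strips of finite width under the conditions of Sec. III D, and it fails for the zero-width defect in the trivial phase. The displacement is controlled by $1/\mathcal N$ and is not determined by $A$ and $B$ alone, since it depends on how the bath is shared.

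We have not derived (2) from a replica calculation. The statements about general shapes assume smooth minimizers, and the black hole result is a leading-order calculation under a stated fall-off. Large intervals at finite temperature and time-dependent states remain open. It would also be useful to compute the logarithmic coefficient for the regions (9) directly in the boundary theory, because by (25) that coefficient distinguishes (2) from (1).

## References

[1] S. Ryu and T. Takayanagi, hep-th/0603001.

[2] T. Faulkner, A. Lewkowycz and J. Maldacena, arXiv:1307.2892.

[3] N. Engelhardt and A. C. Wall, arXiv:1408.3203.

[4] A. Almheiri, R. Mahajan, J. Maldacena and Y. Zhao, arXiv:1908.10996.

[5] H. Z. Chen, R. C. Myers, D. Neuenfeld, I. A. Reyes and J. Sandor, arXiv:2006.04851 and arXiv:2010.00018.

[6] S. Dutta and T. Faulkner, arXiv:1905.00577.

[7] T. Takayanagi and K. Umemoto, arXiv:1708.09393.

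[8] Y. Ling, P. Liu, Y. Liu, C. Niu, Z.-Y. Xian and C.-Y. Zhang, "Reflected Entropy in Double Holography," arXiv:2109.09243.

[9] Y. Liu, Q. Chen, Y. Ling, C. Peng, Y. Tian and Z.-Y. Xian, "Entanglement of defect subregions in double holography," arXiv:2312.08025.

[10] Y. Liu, Y. Ling and Z.-Y. Xian, "Boundary mutual information in double holography," arXiv:2602.12627.

[11] V. Chandrasekaran, M. Miyaji and P. Rath, arXiv:2006.10754; T. Li, J. Chu and Y. Zhou, arXiv:2006.10846; T. Li, M.-K. Yuan and Y. Zhou, arXiv:2108.08544.

[12] N. Drukker, D. J. Gross and H. Ooguri, hep-th/9904191; T. Hirata and T. Takayanagi, hep-th/0608213; R. C. Myers and A. Singh, arXiv:1206.5225.

[13] D. Seminara, J. Sisti and E. Tonni, arXiv:1708.05080.

[14] K. Babaei Velni, M. R. Mohammadi Mozaffar and M. H. Vahidinia, arXiv:1903.08490.

[15] H. Casini, M. Huerta and R. C. Myers, arXiv:1102.0440.

[16] C. B. Morrey, *Multiple Integrals in the Calculus of Variations* (Springer, 1966).

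[17] I. Akal, Y. Kusuki, T. Takayanagi and Z. Wei, arXiv:2007.06800; R.-X. Miao, arXiv:2009.06263.

[18] M. Headrick, arXiv:1312.6717.

[19] A. Karch and L. Randall, hep-th/0011156.
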